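\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bw}{\mathbf w}

\title[A formula for GW cycles of $X_{D,r}$ with mid-ages]{A closed formula for Gromov--Witten cycles of root stacks with mid-ages}
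\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a smooth projective variety $X$. We compute the Gromov--Witten cycles of the root stack $X_{D,r}$ in the Chow groups of the moduli space of stable maps to $X$, for every genus, every $r\geq 2$ and every choice of ages. The answer is a finite graph sum of virtual classes of $X$ and $D$ with explicit universal coefficients. For a pair of mid-ages and large $r$, it gives explicitly the polynomial whose existence was proved by F.~You. As applications, we obtain a closed formula for relative Gromov--Witten cycles and a loop axiom in which only relative classes appear.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective variety, let $D\subset X$ be a smooth divisor, and let $X_{D,r}$ be the $r$-th root stack. Each marking of a twisted stable map to $X_{D,r}$ has an age $k/r$ with $0\leq k<r$. As $r$ grows, the age is called small if $k$ is fixed, large if $r-k$ is fixed, and a mid-age otherwise. When all ages are small or large, the normalized Gromov--Witten cycles of $X_{D,r}$ are polynomials in $r$ for $r\gg0$, and their constant terms are the relative cycles of $(X,D)$ \cite{ACW,TY18,TY20,FWY,FWY19}.

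A pair of mid-ages $a/r$ and $1-a/r$ was allowed in \cite{You}. It is shown there that, for large $r$, the cycle is independent of $a$ and $r$ in genus zero. In genus $g$ it is a polynomial in $a$ whose coefficients are polynomials in $r$ of degree at most $2g$. This leads to a substitute for the loop axiom of the relative theory, with a correction term defined by orbifold classes.

These results show that a polynomial exists, and they concern large $r$ only. In this paper we compute the cycles themselves, with no restriction on $r$, on the genus or on the ages. The formula holds in the same Chow group as the theorems of \cite{You}. Its only geometric inputs are the virtual classes of stable maps to $X$ and to $D$. Its coefficients are elementary power series which do not depend on the pair $(X,D)$.

At the level of invariants, it was conjectured in \cite{TY16} and proved in \cite{CDW} that the theory of $X_{D,r}$ is determined by those of $X$ and $D$ and the restriction map in cohomology. For relative invariants, such a determination was obtained in \cite{Gathmann} in genus zero for very ample $D$, and in \cite{MP} in general. See \cite[Section 5.1]{Ranganathan} for a version for cohomological cycles. These determinations are recursive algorithms.

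The shape of our graph sum is that of the Givental--Teleman formula \cite{Givental,Teleman}. The appearance of one copy of $X$ and $r-1$ copies of $D$, through a stationary phase expansion, parallels the genus zero decomposition theorems of \cite{Iritani,GYY}. A similar deformation of $z^r$ is used for Witten's $r$-spin class in \cite{PPZ}. We pass from a local model to $X$ by degeneration and localization, as in \cite{TY18,FWY19,You}.

\subsection{Set-up}
Chow groups have complex coefficients. Fix $g$, $n$ and $\beta\in H_2(X,\ZZ)$ with $\beta\neq0$ or $2g-2+n>0$, and put $d=\int_\beta[D]$. Let $r\geq2$ and $\vec k=(k_1,\ldots,k_n)\in\{0,\ldots,r-1\}^n$. Define the rational numbers
\[
\ell=\frac1r\Big(\sum_{i=1}^nk_i-d\Big),\qquad
\delta=\operatorname{vdim}\oM_{g,n,\beta}(X)-d-\ell .
\]
Let $\oM_{g,\vec k,\beta}(X_{D,r})$ be the moduli space of twisted stable maps with ages $k_i/r$, where the marked gerbes are not trivialized \cite{AGV}. It is empty unless $\ell\in\ZZ$, and then its virtual dimension is $\delta$. Put $J=\{i:k_i>0\}$, and let $\tau$ be the map forgetting the orbifold structure. The normalized Gromov--Witten cycle is
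\[
\mathsf C^r_{g,\vec k,\beta}=r^{\ell}\,\tau_*[\oM_{g,\vec k,\beta}(X_{D,r})]^{\vir}\in A_\delta\big(\oM_{g,n,\beta}(X)\times_{X^J}D^J\big).
\]

A \emph{colour} is a solution of $c^r=c$. Thus a colour is either $0$ or an $(r-1)$-th root of unity $\zeta$. Write $(x)_k=x(x+\psi)\cdots(x+(k-1)\psi)$, and set
\begin{align}
I_0(\psi,x)&=\sum_{m\geq0}\frac{(x)_{rm}}{m!\,(r\psi)^m},\label{I-zero}\\
I_\zeta(\psi,x)&=\frac{\zeta^{x/\psi}}{\sqrt{(1-r)\zeta}}\,
\exp\Big(\frac{\psi\,\partial_y^2}{2(1-r)\zeta}\Big)
\exp\Big(\frac{xy}{\psi}+\frac{\zeta}{\psi}\sum_{m\geq3}(r^{m-1}-1)\frac{y^m}{m!}\Big)\Big|_{y=0}.\label{I-zeta}
\end{align}
For each colour $c$, let $F_c=-\psi\log I_c$. Define
\[
A_0^k(\psi,x)=(x)_k\exp\frac{F_0(0,x)-F_0(\psi,x+k\psi)}{\psi},\qquad
A_\zeta^k(\psi,x)=\exp\frac{F_\zeta(0,x)-F_\zeta(\psi,x+k\psi)}{\psi}.
\]
Put $x_0=x$ and $x_\zeta=1$. The leg factors are $\bar A^0_c=A^0_c$ and $\bar A_c^k=A_c^k/x_c$ for $k>0$. The edge factors are
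\begin{equation}\label{edge}
E_{cc'}(\psi,\psi',x)=\frac{\delta_{cc'}x_c-xA^0_c(\psi,x)A^0_{c'}(\psi',x)+\sum_{w=1}^{r-1}A_c^w(\psi,x)A_{c'}^{r-w}(\psi',x)}{x_c\,x_{c'}\,(\psi+\psi')} .
\end{equation}
We show in Lemma \ref{lemma-expansion} that $F_c$, $\bar A^k_c$ and $E_{cc'}$ are power series.

A \emph{coloured graph} $\Gamma$ is a connected graph with $n$ legs whose vertices carry a colour $c(v)$, a genus $g(v)$ and an effective class $\beta(v)\in H_2(X_v,\ZZ)$. Here $X_v=X$ if $c(v)=0$, and $X_v=D$ otherwise. The total genus is $g$ and the total class in $X$ is $\beta$. A vertex of valence $n(v)$ with $\beta(v)=0$ must satisfy $2g(v)-2+n(v)>0$. Let
\[
\oM_\Gamma\subset\prod_v\oM_{g(v),n(v),\beta(v)}(X_v)
\]
be the locus where the two halves of every edge map to the same point of $D$, and every leg in $J$ maps to $D$. Its virtual class is the Gysin pullback of the product of the virtual classes along the corresponding embeddings $D\to X_v\times X_{v'}$ and $D\to X_v$. Gluing defines a map $j_\Gamma:\oM_\Gamma\to\oM_{g,n,\beta}(X)\times_{X^J}D^J$.

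On the universal curve $\pi_v$ of a vertex, let $K=c_1(\omega_{\log})$ and let $\xi$ be the pullback of $[D]$. Write $\kappa_v(F)=\pi_{v*}F(K,\xi)$. A half-edge $h$ has the colour $c(h)$ of its vertex, a cotangent class $\psi_h$, and the restriction $\xi_h$ of $\xi$. Set
\begin{align}
\Theta_\Gamma&=\prod_ve^{\kappa_v(F_{c(v)})}\prod_{i=1}^n\bar A^{k_i}_{c(i)}(\psi_i,\xi_i)\prod_{e=(h,h')}E_{c(h)c(h')}(\psi_h,\psi_{h'},\xi_h),\label{Theta}\\
\mathsf G&=\sum_\Gamma\frac1{|\Aut\Gamma|}\,j_{\Gamma*}\big(\Theta_\Gamma\cap[\oM_\Gamma]^{\vir}\big).\label{G}
\end{align}
The sum is finite. It does not depend on the branches of the logarithms and square roots. Indeed, $\kappa_v(x)$ and $\kappa_v(\psi)=2g(v)-2+n(v)$ are integers, and changing a square root gives a sign $(-1)^{n(v)}$ at a vertex and a sign $-1$ at each of its half-edges.

\subsection{Main results}

\begin{theorem}\label{thm-formula}
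For every $r\geq2$, every genus and every $\vec k$, the class $\mathsf G$ has no component of dimension less than $\delta$. If $\ell\in\ZZ$, then
\[
\mathsf C^r_{g,\vec k,\beta}=(-1)^\ell\,[\mathsf G]_\delta ,
\]
where $[\cdots]_\delta$ denotes the component of dimension $\delta$.
\end{theorem}

We now specialize to the situation of \cite{You}. Let $\vec\nu\in\ZZ^m$ have sum $d$, and let $m_-$ be the number of its negative entries. For large $r$ we reduce the $\nu_i$ modulo $r$ to obtain small and large ages. By \cite[Theorem 3.13]{FWY19}, the cycle $\mathsf C^r_{g,\vec\nu,\beta}$ is a polynomial in $r$ for $r\gg0$. Its constant term is the relative cycle $\mathfrak c_{g,\vec\nu,\beta}$ of $(X,D)$ with contact orders $\vec\nu$. The cycle studied in \cite{You} is
\[
\mathsf M(a,b)=\mathsf C^r_{g,(\vec\nu,a,b),\beta},\qquad r=a+b,\quad \ell=m_-+1 .
\]

The \emph{shape} of a coloured graph is obtained by forgetting the distinction between the nonzero colours. The finite set of shapes does not depend on $r$. Let $\mathsf G_\Xi$ be the contribution to $[\mathsf G]_\delta$ of the graphs of shape $\Xi$.

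\begin{theorem}\label{thm-mid-age}
Fix $g$, $\beta$ and $\vec\nu$. There is an integer $d_0$ with the following properties.
\begin{enumerate}
\item For $a,b>d_0$, each $\mathsf G_\Xi$ is a polynomial in $a$, $r$ and $(r-1)^{-1}$. The sum
\[
\mathsf P(a,b)=(-1)^{m_-+1}\sum_\Xi\mathsf G_\Xi
\]
is a polynomial in $a$ and $b$ of total degree at most $2g$, and $\mathsf M(a,b)=\mathsf P(a,b)$.
\item For every integer $a$ with $|a|>d_0$, we have $\mathsf P(a,-a)=\mathfrak c_{g,(\vec\nu,a,-a),\beta}$.
\item Without the two mid-age markings, each $\mathsf G_\Xi$ is a polynomial in $r$ and $(r-1)^{-1}$ for $r>d_0$, and
\[
\mathfrak c_{g,\vec\nu,\beta}=(-1)^{m_-}\sum_\Xi\mathsf G_\Xi\big|_{r=0}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) contains the statements of \cite[Theorems 1.2 and 1.3]{You} on mid-ages and identifies the polynomial. The bound $2g$ on the total degree is attained in every genus; see Example \ref{example-P1}. We do not try to optimize $d_0$, since Theorem \ref{thm-formula} also computes $\mathsf M(a,b)$ when $a$ or $b$ is at most $d_0$.
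\end{remark}

\begin{remark}
The sum over the nonzero colours is a sum over weightings modulo $r-1$. Part (3) is therefore a formula for relative cycles, with contact orders of either sign, of the same kind as Pixton's formula for the double ramification cycle \cite{JPPZ,JPPZ18}. If $m_-=0$, the graph with no edges and one vertex of colour $0$ contributes $\prod_i\xi_i(\xi_i+\psi_i)\cdots(\xi_i+(\nu_i-1)\psi_i)\cap[\oM_{g,m,\beta}(X)]^{\vir}$, which is the leading term in \cite{Gathmann}.
\end{remark}

Finally, let $\Omega_{g,m,\beta}$ be the relative Gromov--Witten classes in $H^*(\oM_{g,m})$ defined by the cycles $\mathfrak c$ \cite{FWY19}. We write $[\gamma]_\nu$ for an insertion of contact order $\nu$, where $\gamma\in H^*(X)$ if $\nu=0$ and $\gamma\in H^*(D)$ otherwise. Assume $2g+m>0$ and fix insertions $\vec\gamma=([\gamma_1]_{\nu_1},\ldots,[\gamma_m]_{\nu_m})$. For $a\in\ZZ$, put
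\[
\mathsf T(a)=\sum_j\Omega_{g,m+2,\beta}(\vec\gamma,[e_j]_a,[e^j]_{-a}),
\]
where $\sum_je_j\otimes e^j$ is the class of the diagonal of $X$ if $a=0$, and of $D$ otherwise. Let $\rho_l:\oM_{g,m+2}\to\oM_{g+1,m}$ be the gluing map. The usual loop axiom would involve the sum of $\mathsf T(a)$ over all $a$, which diverges in general.

\begin{theorem}\label{thm-loop}
There is a polynomial $\mathsf Q$ of degree at most $2g$ such that $\mathsf T(a)=\mathsf Q(a)$ for all but finitely many $a\in\ZZ$, and
\[
\rho_l^*\,\Omega_{g+1,m,\beta}(\vec\gamma)=\sum_{a\in\ZZ}\big(\mathsf T(a)-\mathsf Q(a)\big).
\]
\end{theorem}

\section{The local formula}\label{sec:local}

In this section we prove the analogue of Theorem \ref{thm-formula} for the zero section of a line bundle. We deform Chiodo's formula by a parameter $u$, show that the deformation is polynomial in $u$, and expand it again at $u=1$.

Throughout, $\pi:C\to B$ is a projective family of connected $n$-pointed prestable curves of genus $g$ over a Deligne--Mumford stack of finite type. We fix a line bundle $L$ on $C$ of relative degree $d$, and put $\xi=c_1(L)$.

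For a prestable graph $\Gamma$ with degrees $d(v)\in\ZZ$, let $j_\Gamma:B_\Gamma\to B$ be the base change of the gluing map of the Picard stack. Only finitely many $B_\Gamma$ are nonempty. We write $j_{\Gamma*}\Theta$ for the operator $\mathfrak a\mapsto j_{\Gamma*}(\Theta\cap j_\Gamma^!\mathfrak a)$ on $A_*(B)$. Let $\epsilon:B^r_{\vec k}\to B$ be the stack of twisted curves with an $r$-th root $\cL$ of $L$, with ages $k_i/r$ at the markings and with faithful action of the stabilizers. The map $\epsilon$ is flat and proper, and the operator $\epsilon_*\Theta$ is defined in the same way. For a perfect complex $\cR$, put $e_t(\cR)=\sum_it^{\operatorname{rk}\cR-i}c_i(\cR)$.

\subsection{Chiodo's formula}
If $y_0$ is a nondegenerate critical point of a function $W$, the formal stationary phase expansion of $(2\pi\psi)^{-1/2}\int e^{-W/\psi}dy$ at $y_0$ has the form
\[
e^{-W(y_0)/\psi}\,W''(y_0)^{-1/2}\,(1+O(\psi)).
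\]
Such expansions are compatible with changes of variable, integration by parts and differentiation in parameters.

Let $\cS(\psi,\lambda)$ be the expansion for $W=e^y-\lambda y$. Put $\phi=-\psi\log\cS$ and $\gamma_\alpha(\psi)=e^{\phi(0,\lambda)/\psi}\cS(\psi,\lambda+\alpha\psi)$. Stirling's formula says that
\[
\log\gamma_\alpha=\Big(\alpha-\frac12\Big)\log\lambda+\sum_{m\geq1}\frac{(-1)^{m+1}B_{m+1}(\alpha)}{m(m+1)}\Big(\frac\psi\lambda\Big)^m,\qquad
\phi=\lambda-\lambda\log\lambda-\psi\log\gamma_0 .
\]
In particular $\gamma_\alpha(\psi)\gamma_{1-\alpha}(-\psi)=1$, and $\gamma_k=(\lambda)_k\gamma_0$ for integers $k\geq0$.

Put $\mathsf b_\alpha(\psi)=e^{\alpha\psi}/(e^\psi-1)-1/\psi$. We use the Grothendieck--Riemann--Roch formula for roots \cite{Chiodo}, \cite{Tseng}, \cite[Section 2]{JPPZ18}:
\[
\operatorname{ch}(R\pi_*\cL)=\pi_*\frac{e^{\xi/r}K}{e^K-1}-\sum_ie^{\xi_i/r}\mathsf b_{k_i/r}(\psi_i)
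+\frac12\sum_{w=0}^{r-1}j_{w*}\Big(e^{\xi/r}\,\frac{\mathsf b_{w/r}(\psi)+\mathsf b_{1-w/r}(\psi')}{\psi+\psi'}\Big).
\]
Here we pull back to $B^r_{\vec k}$ the boundary map which parametrizes a node with a chosen branch, and $j_w$ is the part on which $\cL$ has age $w/r$ at that branch.

We have $\log e_t(\cR)=\sum_m\operatorname{ch}_m(\cR)\,\partial_t^m\log t$, so the factor $e^{\xi/r}$ acts as a shift of the equivariant parameter. Exponentiating as in \cite[Corollary 4]{JPPZ} gives, for every $r\geq1$,
\begin{multline}\label{chiodo}
\epsilon_*\frac1{e_{t/r}(R\pi_*\cL)}=\sum_{\Gamma,w}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\\
\cdot j_{\Gamma*}\Big[\prod_ve^{\kappa_v(\phi)}\prod_i\gamma_{k_i/r}(\psi_i)\prod_{(h,h')}\frac{1-\gamma_{w(h)/r}(\psi_h)\gamma_{1-w(h)/r}(\psi_{h'})}{\psi_h+\psi_{h'}}\Big].
\end{multline}
All functions are evaluated at $\lambda=(t+\xi)/r$ and expanded in $\xi$. The weighting $w$ assigns an element of $\{0,\ldots,r-1\}$ to each half-edge. It satisfies $w(i)=k_i$ on legs, and $w(h)+w(h')\equiv0$ and $\sum_{h\in v}w(h)\equiv d(v)$ modulo $r$.

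\subsection{A deformation of Chiodo's formula}
Let $r\geq2$ and
\[
W(y)=ue^y-\frac{e^{ry}}r-\lambda y .
\]
Let $U\subset\CC^2$ be the connected open set of pairs $(u,\lambda)$ such that $\lambda\neq0$ and the roots $z_1,\ldots,z_r$ of $z^r-uz+\lambda$ are distinct. Let $\cI_j(\psi,\lambda)$ be the stationary phase expansion at $y_j=\log z_j$, and put
\[
\cF_j=-\psi\log\cI_j,\qquad \cA_j^k(\psi)=e^{W(y_j)/\psi}\,\cI_j(\psi,\lambda+k\psi).
\]
These are power series in $\psi$. The shift of $\lambda$ by $k\psi$ inserts $e^{ky}$ in the integral. Hence
\[
\partial_u\cF_j=\cA^1_j/\cA^0_j,\qquad
\psi\,\partial_u\cA^k_j=z_j\cA_j^k-\cA_j^{k+1},\qquad
\cA_j^{k+r}=u\cA_j^{k+1}-(\lambda+k\psi)\cA_j^k .
\]

Let $\cA$ be the matrix $(\cA_j^k)$ with rows $j$ and columns $0\leq k<r$. Let $Z=\operatorname{diag}(z_j)$. Let $\mathsf m$ be the matrix of multiplication by $z$ on $\CC[z]/(z^r-uz+\lambda)$ in the basis $1,z,\ldots,z^{r-1}$. Then
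\begin{equation}\label{qde}
\psi\,\partial_u\cA=Z\cA-\cA\,\mathsf m .
\end{equation}
Let $\eta$ be the symmetric matrix whose nonzero entries are $\eta_{00}=\lambda$ and $\eta_{w,r-w}=-1$ for $0<w<r$. Define
\[
\cE(\psi,\psi')=\frac{1-\cA(\psi)\,\eta\,\cA(\psi')^\top}{\psi+\psi'} .
\]
For $(u,t)\in U$, evaluate these functions at $\lambda=t+\xi$ and set
\[
\cG(\vec k;u,t)=\sum_\Gamma\sum_{j:V(\Gamma)\to\{1,\ldots,r\}}\frac{1}{|\Aut\Gamma|}\,j_{\Gamma*}\Big[\prod_ve^{\kappa_v(\cF_{j(v)})}\prod_i\cA^{k_i}_{j(i)}(\psi_i)\prod_{(h,h')}\cE_{j(h)j(h')}(\psi_h,\psi_{h'})\Big].
\]
As for \eqref{G}, this does not depend on the choices of branches.

\begin{lemma}\label{lemma-initial}
The entries of $\cE$ are power series in $\psi$ and $\psi'$. Moreover
\[
\cG(\vec k;0,t)=(-r)^\ell\,\epsilon_*\frac1{e_{t/r}(R\pi_*\cL)},
\]
where the right-hand side is $0$ if $\ell\notin\ZZ$.
\end{lemma}

\begin{proof}
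Let $u=0$, and let $\theta_1,\ldots,\theta_r$ be the $r$-th roots of $-r$. The substitution $y=\log\theta_j+y'/r$ gives $\cI_j=r^{-1}\theta_j^{\lambda/\psi}\cS(\psi,\lambda/r)$. With $\phi$ and $\gamma_\alpha$ evaluated at $\lambda/r$, we obtain
\begin{gather*}
e^{\kappa_v(\cF_j)}=r^{2g(v)-2+n(v)}\theta_j^{-d(v)}e^{\kappa_v(\phi)},\qquad \cA_j^k=r^{-1}\theta_j^k\gamma_{k/r},\\
\cE_{jj'}=\frac1r\sum_{w=0}^{r-1}\Big(\frac{\theta_j}{\theta_{j'}}\Big)^w\,\frac{1-\gamma_{w/r}(\psi)\gamma_{1-w/r}(\psi')}{\psi+\psi'} .
\end{gather*}
The sum over $j(v)$ imposes the congruence at $v$ and gives a factor $r$. The exponents of the $\theta_{j(v)}$ add up to $r\ell$, so these factors give $(-r)^\ell$. The remaining power of $r$ has exponent
\[
\sum_v(2g(v)-1+n(v))-n-|E(\Gamma)|=2g-1-h^1(\Gamma).
\]
The second assertion now follows from \eqref{chiodo}.

For the first assertion, we must show that $H=\cA(\psi)\eta\cA(-\psi)^\top$ is the identity matrix. The formula for $\cE_{jj'}$ shows this at $u=0$. The identity
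\[
(z-z')\Big(\lambda-\sum_{w=1}^{r-1}z^wz'^{\,r-w}\Big)=z(z'^{\,r}-uz'+\lambda)-z'(z^r-uz+\lambda)
\]
gives $\mathsf m\eta=\eta\mathsf m^\top$. By \eqref{qde}, we get $\psi\partial_uH=[Z,H]$. By induction, all $u$-derivatives of $H$ of positive order vanish at $u=0$. Thus $H=1$ by analytic continuation.
\end{proof}

The universal curve $C$ is the base of a family of $(n+1)$-pointed curves. It is obtained from $C\times_BC$ by inserting a rational bubble when the new marking meets a marking or a node. We equip this family with the pullback of $L$. As above, $\pi_*$ of an operator on $A_*(C)$ is an operator on $A_*(B)$.

\begin{lemma}\label{lemma-ode}
We have $\partial_u\cG(\vec k;u,t)=\pi_*\cG((\vec k,1);u,t)$.
\end{lemma}

\begin{proof}
A graph for the new family arises from a graph $\Gamma$ for $B$ in one of three ways. The new leg may be attached to a vertex $v$, and then the stratum is the universal curve $C_v\to B_\Gamma$. Otherwise it is attached to a new trivalent vertex of genus and degree zero, which subdivides either a leg or an edge of $\Gamma$. In these two cases the stratum is $B_\Gamma$.

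In the first case, write $j=j(v)$ and compare the classes on $C_v$ with their pullbacks from $B_\Gamma$. The cotangent class of the new leg is $K$. The class $\kappa_v(\cF_j)$ increases by
\[
\frac{\cF_j(K,\lambda)-\cF_j(0,\lambda)}K=-\log\cA^0_j(K).
\]
Together with the new leg, this gives the factor $\cA_j^1(K)/\cA_j^0(K)=\partial_u\cF_j(K,\lambda)$. A factor $f(\psi_h)$ at a half-edge $h$ of $v$ increases by $(f(\psi_h)-f(0))/\psi_h$ times the class of the section $h$. These sections are disjoint. On them $K=0$, and so $\partial_u\cF_j=z_j$. After pushing forward, we therefore obtain the $u$-derivative of the vertex factor and, for each $h$, a term in which $f(\psi_h)$ is replaced by $z_j(f(\psi_h)-f(0))/\psi_h$.

In the other two cases, a new vertex labelled $j$ and the new leg together contribute $\cA_j^1(0)/\cA_j^0(0)=z_j$. It remains to prove
\begin{align*}
\partial_u\cA(\psi)&=Z\,\frac{\cA(\psi)-\cA(0)}\psi+\cE(\psi,0)Z\cA(0),\\
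\partial_u\cE(\psi,\psi')&=Z\,\frac{\cE(\psi,\psi')-\cE(0,\psi')}\psi+\frac{\cE(\psi,\psi')-\cE(\psi,0)}{\psi'}\,Z+\cE(\psi,0)Z\cE(0,\psi').
\end{align*}
Put $R(\psi)=\cA(\psi)\cA(0)^{-1}$. We have $\cA(0)\eta\cA(0)^\top=1$ and $Z\cA(0)=\cA(0)\mathsf m$. Hence
\[
\cE(\psi,\psi')=\frac{1-R(\psi)R(\psi')^\top}{\psi+\psi'},\qquad \psi\,\partial_u\cA=(ZR-RZ)\cA(0).
\]
The first identity follows at once. Both sides of the second are equal to
\[
\frac{Z\cE}\psi+\frac{\cE Z}{\psi'}+\frac{R(\psi)ZR(\psi')^\top-Z}{\psi\psi'} .\qedhere
\]
\end{proof}

Let $\pi_p:C_p\to B$ be the $p$-fold iterated universal curve, and put $\cG_p=\pi_{p*}\cG((\vec k,1^p);0,t)$. We give $t$ degree one. By Lemma \ref{lemma-initial}, $\cG_p$ is a Laurent polynomial in $t$. It is homogeneous of degree
\begin{equation}\label{degree}
g-1+\ell-p\,(1-1/r).
\end{equation}

\begin{lemma}\label{lemma-vanishing}
We have $\cG_p=0$ for $p\gg0$. Consequently $\cG(\vec k;u,t)=\sum_p\cG_p\,u^p/p!$ on all of $U$.
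\end{lemma}

\begin{proof}
Let $B_p$ be the stack of roots over $C_p$. Let $\mathfrak a\in A_q(B)$, and let $\mathfrak a_p\in A_{q+p}(B_p)$ be its pullback. Write $R\pi_*\cL=[V_0\to V_1]$ with vector bundles $V_0,V_1$. Its rank is $\chi=1-g-\ell-p/r$. Since $r\geq2$, the number $p+\chi$ tends to infinity with $p$. We must show that all classes $c_i(V_1-V_0)\cap\mathfrak a_p$ push forward to zero on $B$ when $p$ is large.

For $i\leq-\chi$, the class has dimension at least $q+p+\chi$, so its pushforward vanishes. For $i=1-\chi+j$ with $j\geq0$, it is the pushforward of
\[
c_1(\mathcal O(1))^j\,c_{\mathrm{top}}(V_1(1))\cap\mathfrak a_p
\]
from the bundle $\mathbb P(V_0)$ of lines. The top Chern class localizes to a class $\mathfrak z$ of dimension $q+p+\chi-1$ on the projectivized cone of sections of $\cL$. Taking $r$-th powers of sections gives a proper map from this space to the projectivized cone of sections of $L$ over $B$, under which $\mathcal O(1)$ pulls back to $\mathcal O(r)$. The target does not depend on $p$. Hence the pushforward of $\mathfrak z$ vanishes for large $p$, and the projection formula gives the first assertion.

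Applied to $\mathfrak a$, the operator $\cG(\vec k;u,t)$ gives a holomorphic function on $U$ with values in a finite-dimensional space. By Lemma \ref{lemma-ode}, its Taylor series at $u=0$ is the stated finite sum. The second assertion follows because $U$ is connected.
\end{proof}

\subsection{Expansion at $u=1$}
For $u=1$ and small $\lambda\neq0$, there is one root $z_j$ near each colour. We now label the roots by the colours.

\begin{lemma}\label{lemma-expansion}
The series $F_c$, $\bar A_c^k$ and $E_{cc'}$ are power series, and the coefficient of each monomial in $\psi,\psi'$ converges for small $x$. The series $F_0$ is divisible by $x$ and has order at least $r$. For $u=1$ and small $x=\lambda$, the difference $\cF_\zeta-F_\zeta$ is constant, and
\begin{gather*}
\cA^k_\zeta=A^k_\zeta,\qquad \cE_{\zeta\zeta'}=E_{\zeta\zeta'},\qquad \cF_0=\phi+F_0,\qquad \cA_0^k=\gamma_0A_0^k,\\
\cE_{0\zeta}=\lambda\gamma_0(\psi)E_{0\zeta},\qquad
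\cE_{00}=\frac{1-\gamma_0(\psi)\gamma_1(\psi')}{\psi+\psi'}+\lambda^2\gamma_0(\psi)\gamma_0(\psi')E_{00}.
\end{gather*}
\end{lemma}

\begin{proof}
The critical point of colour $\zeta$ remains nondegenerate at $\lambda=0$. Substituting $y\mapsto\log\zeta+y$ and expanding the integral in $\lambda$ gives \eqref{I-zeta}, multiplied by $e^{-(1-1/r)\zeta/\psi}$. This proves the assertions about $\cF_\zeta$ and $\cA^k_\zeta$.

For the colour $0$, replace $e^{ry}$ by $qe^{ry}$ in $W$. If $\lambda\neq0$ is small, this critical point is nondegenerate for $|q|<2$. Differentiating under the integral sign, the Taylor series of $\cF_0-\phi$ at $q=0$ is
\[
-\psi\log\sum_{m\geq0}q^m\frac{(\lambda)_{rm}}{m!\,(r\psi)^m}.
\]
The coefficient of $q^m$ lies in $\lambda\,\CC[\lambda,\psi^{\pm1}]$ and is homogeneous of degree $1+m(r-1)$. It has no negative powers of $\psi$, because $\cF_0-\phi$ has none. The coefficient of each power of $\psi$ converges at $q=1$. This proves the assertions about $F_0$ and $\cF_0$. The formula for $\cA_0^k$ follows from $\gamma_k=(\lambda)_k\gamma_0$.

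The formulas for $\cE$ now follow by substitution. By Lemma \ref{lemma-initial}, they show that the numerator of \eqref{edge} is divisible by $\psi+\psi'$. Modulo $x$, we have $A_0^0\equiv1$ and $A_0^k\equiv0$ for $k>0$. Hence the numerator is also divisible by $x_cx_{c'}$.
\end{proof}

Let $\Gamma$ be a coloured prestable graph with degrees. Let $\Theta_\Gamma(t)$ be the class \eqref{Theta} with $\xi$ replaced by $t+\xi$. For a vertex $v$, let $\Sigma_v$ consist of all half-edges at $v$ except the legs with $k_i=0$. Put
\[
\cR_\Gamma=\bigoplus_{c(v)=0}R\pi_{v*}L(-\Sigma_v).
\]

\begin{prop}\label{prop-local}
The Laurent series
\begin{equation}\label{local-sum}
\sum_\Gamma\frac1{|\Aut\Gamma|}\,j_{\Gamma*}\frac{\Theta_\Gamma(t)}{e_t(\cR_\Gamma)}
\end{equation}
has no homogeneous component of degree greater than $g-1+\ell$. If $\ell\in\ZZ$, its component of degree $g-1+\ell$ is $(-r)^\ell\epsilon_*\big(1/e_{t/r}(R\pi_*\cL)\big)$.
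\end{prop}

\begin{proof}
Substitute Lemma \ref{lemma-expansion} in $\cG(\vec k;1,t)$. Expand each factor $\cE_{00}$ into its two terms, and contract the edges which carry the first term. This gives a coloured graph $\Gamma$.

Fix $\Gamma$ and a vertex $v$ of colour $0$. Each graph contracted to $v$ carries $e^{\kappa(\phi)}$ at its vertices, $\gamma_0$ at its legs, and the first term of $\cE_{00}$ at its edges. By \eqref{chiodo} with $r=1$, the sum over these graphs is $1/e_t(R\pi_{v*}L)$. All other factors are pulled back from $B_\Gamma$, because $\kappa(F_0)$ is additive over vertices. Their product over $\Gamma$ is
\[
\Theta_\Gamma(t)\prod_{c(v)=0}\ \prod_{h\in\Sigma_v}(t+\xi_h).
\]
Hence \eqref{local-sum} is the Laurent expansion of $\cG(\vec k;1,t)$ at $t=0$. By Lemma \ref{lemma-vanishing}, it equals $\sum_p\cG_p/p!$. The proposition follows from \eqref{degree} and Lemma \ref{lemma-initial}.
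\end{proof}

\section{The global formula}\label{sec:global}

In this section we prove Theorem \ref{thm-formula}. Let $Y=\mathbb P(N_D\oplus\mathcal O_D)$. Let $D_0\subset Y$ be the section with normal bundle $N_D$, and let $D_\infty$ be the other section. The group $\CC^*$ scales the fibres, with weight $s$ on the normal bundle of $D_0$. We linearize $\mathcal O(D_0)$ so that its canonical section is invariant. It then has weight $s$ along $D_0$ and weight $0$ along $D_\infty$. When necessary, we replace $\CC^*$ by a finite cover.

\subsection{Simple fixed loci}
Consider a type $\bw=(g,\vec k,\vec\mu,\beta)$ of connected maps to $(Y_{D_0,r},D_\infty)$. Here $\beta\in H_2(Y,\ZZ)$, and there are relative markings $q_1,\ldots,q_l$ with contact orders $\vec\mu$. We define $d$, $\ell$ and $\delta$ for $\bw$ as before, using $D_0$ and $\oM_{g,n,\vec\mu,\beta}(Y,D_\infty)$.

A fixed map is \emph{simple} if its target is not expanded. Let $\fF\subset\oM_{g,n,\vec\mu,\beta}(Y,D_\infty)$ be the simple fixed locus. A map in $\fF$ has a connected part in $D_0$, which may be a point. For each $q_e$, it also has a cover $C_e$ of a fibre, of degree $\mu_e$ and totally ramified over $D_0$ and $D_\infty$. By the \emph{contribution} of a fixed locus we mean its virtual class divided by the Euler class of its virtual normal bundle \cite{GP}.

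We define two classes on $\fF$.
\begin{itemize}
\item $\mathsf V_\bw$ is $(-r)^\ell$ times the pushforward of the contribution of the simple fixed locus for $(Y_{D_0,r},D_\infty)$. It is zero if $\ell\notin\ZZ$.
\item $\mathsf W_\bw$ is the total contribution of the simple fixed loci to the equivariant graph sum \eqref{G} for the divisor $D_0\subset Y$. In this sum the vertices of colour $0$ carry maps relative to $D_\infty$, and the relative markings have leg factor $1$.
\end{itemize}
We grade these classes by equivariant dimension, so that $s$ has dimension $-1$.

\begin{lemma}\label{lemma-simple}
The difference $\mathsf W_\bw-\mathsf V_\bw$ has only components of dimension greater than $\delta$.
\end{lemma}

\begin{proof}
Let $M\subset\oM_{g,n,\vec\mu,\beta}(Y,D_\infty)$ be the open substack of maps with unexpanded target. Such a map $f$ is given by a prestable map $\bar f:C\to D$ and a section $\sigma$ of
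\[
L=f^*\mathcal O(D_0)=\bar f^*N_D\big(\textstyle\sum_e\mu_eq_e\big)
\]
which does not vanish at any $q_e$. Thus $M$ is open in the cone of sections of $L$ over the stack of prestable maps to $D$, and its relative obstruction theory is given by $R\pi_*L$. Let $\mathfrak a$ be the contribution of $\fF=M^{\CC^*}$. We regard the $q_e$ as markings with $k=0$.

We treat the following two cases together.
\begin{enumerate}
\item[(A)] $\varphi=\epsilon$, $\cR=R\pi_*\cL$ and $t'=t/r$.
\item[(B)] $\varphi=j_\Gamma$ for a coloured prestable graph $\Gamma$, $\cR=\cR_\Gamma$ and $t'=t$.
\end{enumerate}
Write $\varphi:M'\to M$, and give $M'$ the pullback of the virtual class of $M$. Let $M''\to M'$ parametrize the elements $\sigma'\in H^0(\cR)$ such that $\sigma$ is the $r$-th power of $\sigma'$ in case (A), and the extension of $\sigma'$ by zero in case (B).

In case (A), $M''$ is the unexpanded locus in the space of maps to $(Y_{D_0,r},D_\infty)$. In case (B), it is the unexpanded locus in the union of the spaces $\oM_\Gamma$ over all choices of curve classes with the given degrees. In both cases $M''$ and $M'$ are open in cones of sections over the same base, with relative obstruction theories given by $\cR$ and $R\pi_*L$. In case (B), this is the usual splitting property of virtual classes.

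Let $\fF'$ and $\fF''$ be the fixed loci of $M'$ and $M''$. Pushforward from the fixed locus is an isomorphism on localized equivariant Chow groups \cite{GP,Kresch}, and it commutes with pullback by $\varphi$. Hence the contribution of $\fF'$ is the pullback of $\mathfrak a$.

Over $\fF'$, the bundles $L$ and $\cL$ have nonzero weight along the part of the curve in $D_0$. On each $C_e$ they have no $H^1$, and they have one invariant section up to scaling, which does not vanish at $q_e$. Therefore evaluation at the relative markings identifies the fixed part of $R\pi_*L$ with $\bigoplus_eL_{q_e}$, and this bundle is trivialized by $\sigma$. In case (A), evaluation identifies the fixed part of $\cR$ with $\bigoplus_e\cL_{q_e}$. In case (B), it identifies it with the sum of the $L_{q_e}$ over those $q_e$ which lie at vertices of colour $0$.

It follows that $\fF''\to\fF'$ is finite \'etale of degree $r^l$ in case (A). In case (B), it is an isomorphism if all $q_e$ lie at vertices of colour $0$, and $\fF''$ is empty otherwise. In every case the degree is the value at $t=0$ of
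\[
e_t\big((R\pi_*L)^{\mathrm{fix}}\big)\big/e_{t'}(\cR^{\mathrm{fix}}).
\]
On $\fF''$, the natural map $\cR\to R\pi_*L$ is an isomorphism on fixed parts. So $[\fF'']^{\vir}$ is the pullback of $[\fF']^{\vir}$, and the virtual normal bundles differ by the moving part of $\cR-R\pi_*L$. For an equivariant class $\Theta$ on $M'$, the contribution of $\fF''$ with insertion $\Theta$ therefore pushes forward to
\begin{equation}\label{contribution}
\Big[e_t(R\pi_*L)\;\varphi_*\frac{\Theta}{e_{t'}(\cR)}\Big]_{t=0}(\mathfrak a).
\end{equation}

Now apply Proposition \ref{prop-local} to the families over the approximations $\fF\times\mathbb P^N$ of $\fF\times B\CC^*$, for all $N$. Each homogeneous component is an identity between the expansions at $t=\infty$ of rational functions of $s$ and $t$. It is therefore an identity of rational functions. Multiply it by $e_t(R\pi_*L)$, which has degree $d+1-g$. Then set $t=0$ and apply the result to $\mathfrak a$. A relative marking at a vertex of colour $0$ has leg factor $A_0^0(\psi,0)=1$. By \eqref{contribution}, we conclude that $\mathsf W_\bw$ has no component of codimension greater than $d+\ell$ relative to $\mathfrak a$, and that its component of codimension $d+\ell$ is $\mathsf V_\bw$.
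\end{proof}

\subsection{Degeneration and localization}
Let $\mathcal X\to\mathbb A^1$ be the blowup of $X\times\mathbb A^1$ along $D\times\{0\}$. Its central fibre is the union of $X$ and $Y$ along $D=D_\infty$. The strict transform $\mathcal D\cong D\times\mathbb A^1$ meets the central fibre in $D_0$. The root stack of $\mathcal X$ along $\mathcal D$ degenerates $X_{D,r}$ to $X\cup Y_{D_0,r}$.

We apply the degeneration formula for virtual classes \cite{Li,AF}, and then relative virtual localization \cite{GV} to the second component. Both formulas allow disconnected domains. As in \cite{TY18,FWY19}, the result has the form
\begin{equation}\label{deg-loc}
(-1)^\ell\,\mathsf C^r_{g,\vec k,\beta}=\Big[\sum_\Lambda\mathsf K_\Lambda\Big(\prod_{\bw\in\Lambda}\mathsf V_\bw\Big)\Big]_{s=0}.
\end{equation}
Here $\Lambda$ runs over a finite set of connected graphs. Each $\Lambda$ records the following data, any of which may be empty, together with the matchings of their relative markings:
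\begin{itemize}
\item the type of a possibly disconnected map to $(X,D)$;
\item the type of a possibly disconnected rubber map over $D_\infty$;
\item the types $\bw$ of the connected components of a simple fixed map. These carry all the markings in $J$.
\end{itemize}
The linear map $\mathsf K_\Lambda$ takes the product with the virtual class for $(X,D)$ and, if there is rubber, with the rubber class divided by $-s-\psi_\infty$. It then pulls back along the diagonals of $D$, multiplies by the contact orders and the symmetry factor, and pushes forward by gluing and projecting to $X$. The sum over $\Lambda$ is a polynomial in $s$.

The root construction takes place away from $D_\infty$. Hence the underlying graphs $\Lambda$ and the maps $\mathsf K_\Lambda$ depend on $r$ and $\vec k$ only through $J$. The numbers $d$ and $\ell$ are the sums of the corresponding numbers for the types $\bw$. It follows that $\mathsf K_\Lambda$ is homogeneous and sends dimension $\sum_\bw\delta(\bw)$ to dimension $\delta$.

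\begin{proof}[Proof of Theorem \ref{thm-formula}]
For each coloured graph $\Gamma$, apply the same two formulas to the disconnected stable maps to $X$ formed by the vertices of colour $0$. The incidence conditions with $D$ extend over $\mathbb A^1$ as incidence conditions with $\mathcal D$, and $\xi$ extends as the pullback of $[\mathcal D]$. On a fixed locus in the central fibre, all half-edges in the sets $\Sigma_v$ therefore lie on the simple part.

The class $\kappa_v(F_0)$ is the sum of the corresponding classes of the part in $X$, the rubber part and the simple part. On the first two parts, $\mathcal O(\mathcal D)$ is equivariantly trivial. Since $F_0(\psi,0)=0$ and $A_0^0(\psi,0)=1$, these two parts and their markings contribute nothing to $\Theta_\Gamma$.

Now glue the components of the simple part and the vertices of nonzero colour along the edges of $\Gamma$. We obtain a graph $\Lambda$ as in \eqref{deg-loc} and, for each $\bw\in\Lambda$, a coloured graph occurring in $\mathsf W_\bw$. Conversely, these data determine $\Gamma$ and the types of its three parts. Indeed, the vertices of colour $0$ of $\Gamma$ are the connected components of the union of the part in $X$, the rubber part and the vertices of colour $0$ of the graphs for the $\bw$. This correspondence is an equivalence of groupoids, so the symmetry factors agree. Hence, in each dimension,
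\[
\mathsf G=\Big[\sum_\Lambda\mathsf K_\Lambda\Big(\prod_{\bw\in\Lambda}\mathsf W_\bw\Big)\Big]_{s=0}.
\]
By Lemma \ref{lemma-simple}, replacing each $\mathsf W_\bw$ by $\mathsf V_\bw$ changes only components of dimension greater than $\delta$. The theorem follows from \eqref{deg-loc}.
\end{proof}

\section{Cycles with a pair of mid-ages}\label{sec:mid}

In this section we prove Theorem \ref{thm-mid-age}. We first record a variant of the polynomiality of sums over weightings; compare \cite[Appendix]{JPPZ} and \cite{Spelier}.

\begin{lemma}\label{lemma-weightings}
Let $\partial:\ZZ^E\to\ZZ^V$ be the boundary map of a directed graph. Let $p\in\ZZ^V$, let $v_1,v_2\in V$, and let $f$ be a polynomial on $\ZZ^E$. The sum of $f(w)$ over all $w\in\{0,\ldots,N-1\}^E$ with
\[
\partial w\equiv p+a(v_1-v_2)\pmod N
\]
is a polynomial in $a$ and $N$ when $a$ and $N-a$ are sufficiently large.
\end{lemma}

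\begin{proof}
Write $\partial w=p+a(v_1-v_2)+Nq$. The vector $q$ lies in a fixed finite set. For each $q$, we sum over the lattice points of a polytope. A vertex of this polytope is found by choosing a spanning forest, setting the other coordinates equal to $0$ or $N-1$, and solving the equations.

The resulting coordinates, and the expressions whose vanishing makes the equations solvable, have the form
\[
\varepsilon a+jN+c=(\varepsilon+j)a+j(N-a)+c,\qquad \varepsilon\in\{0,\pm1\},\quad j,c\in\ZZ .
\]
The integers $\varepsilon+j$ and $j$ never have opposite signs. So each such expression has constant sign when $a$ and $N-a$ are large. Hence the vertices $P(a,N)$ are integral affine functions of $(a,N)$, and their tangent cones are constant.

By Brion's theorem \cite{Brion}, we have $\sum_we^{\langle y,w\rangle}=\sum_Pe^{\langle y,P(a,N)\rangle}\sigma_P(y)$, where the meromorphic function $\sigma_P$ depends only on the tangent cone at $P$. Expanding along general lines through $y=0$ proves the lemma.
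\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mid-age}]
\emph{Step 1: the graph sum.}
The number $\delta$ does not depend on $r$, and there are finitely many shapes. Hence only terms of $\Theta_\Gamma$ of bounded degree contribute, and we compute modulo terms of higher degree. Let $a$ and $b$ be large. By Lemma \ref{lemma-expansion}, we may take $F_0=0$, $A_0^k=(x)_k$ and $E_{00}=0$. In particular, no marking of large age or mid-age lies at a vertex of colour $0$. Using $A_\zeta^{k+r}=A_\zeta^{k+1}-(x+k\psi)A_\zeta^k$, we also get
\[
E_{0\zeta}(\psi,\psi',x)=\sum_{w\geq1}w\,\frac{(x)_w}{x}\,A_\zeta^{-w}(\psi',x),
\]
where only boundedly many $w$ contribute.

By \eqref{I-zeta},
\[
F_\zeta=\frac\psi2\log((1-r)\zeta)-x\log\zeta+\zeta f(\psi/\zeta,x/\zeta),
\]
where $f$ has order two and coefficients in $\mathbb Q[r,(r-1)^{-1}]$. Thus $A_\zeta^k$ is $\zeta^k((1-r)\zeta)^{-1/2}$ times a series in $\psi/\zeta$ and $x/\zeta$ with coefficients in $\mathbb Q[k,r,(r-1)^{-1}]$. In $E_{\zeta\zeta'}$, we divide by $\psi+\psi'$ term by term, after subtracting from each term its value at $\psi'=-\psi$. This removes $\delta_{\zeta\zeta'}$. The square roots then cancel against those in the vertex factors.

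Recall that $\zeta^r=\zeta$. If the mid-age markings lie at $v_1$ and $v_2$, every coefficient of $\Theta_\Gamma$ is therefore a combination, over $\mathbb Q[a,r,(r-1)^{-1}]$, of a fixed finite set of expressions
\[
(\zeta_{v_1}/\zeta_{v_2})^a\prod_v\zeta_v^{p_v}\prod_{e=(v,v')}\ \sum_{w=1}^{r-1}w^{n_e}(\zeta_v/\zeta_{v'})^w .
\]
Here $v$ runs over the vertices of nonzero colour $\zeta_v$, and $e$ runs over some of the edges between them. The sum over $\zeta_v$ gives a factor $r-1$ and a congruence modulo $r-1$ at $v$. We shift $w$ by one and apply Lemma \ref{lemma-weightings} with $N=r-1$. It follows that $\mathsf G_\Xi$ is a polynomial in $a$, $r$ and $(r-1)^{-1}$. Theorem \ref{thm-formula} gives $\mathsf M=\mathsf P$.

The same argument applies without the mid-age markings. In that case the rational function $(-1)^{m_-}\sum_\Xi\mathsf G_\Xi$ agrees with the polynomial $\mathsf C^r_{g,\vec\nu,\beta}$ for large $r$. This proves (3).

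\emph{Step 2: there is no pole at $r=1$.}
Let $\bw$ be a type in \eqref{deg-loc}, and let $a$ and $b$ be large. If $\mathsf V_\bw\neq0$, then $\ell(\bw)\in\ZZ$. So $\bw$ carries both mid-age markings or neither. If moreover the part in $D_0$ is a point, then $\bw$ is a single cover $C_e$ with one marking of age $\mu_e/r$, and $\mathsf V_\bw$ does not depend on $r$.

Otherwise $\fF$ is a gerbe over a space $\oM(D)$ of stable maps to $D$ with $n+l$ markings, and we identify their Chow groups by pushforward. The contribution is \cite{JPPZ18}, \cite[Section 3]{You}
\begin{equation}\label{vertex}
\mathsf V_\bw=(-r)^{\ell}\prod_{e=1}^l\frac{r}{s+\xi_e-\mu_e\psi_e}\ \sum_{i\geq0}\Big(\frac sr\Big)^{g-1+\ell+l-i}\epsilon_*c_i(-R\pi_*\cL)\cap[\oM(D)]^{\vir}.
\end{equation}
In this formula $g$, $\ell$ and $l$ refer to $\bw$, and $\xi=c_1(N_D)$ is not equivariant. The root $\cL$ of $N_D$ has age $1-\mu_e/r$ at the marking $e$. By \eqref{chiodo} and Lemma \ref{lemma-weightings} with $N=r$, the class $\mathsf V_\bw$ is a polynomial in $a$, $r$ and $r^{-1}$. By \eqref{deg-loc}, so is $\mathsf M$. Comparing with Step 1, we see that $\mathsf P$ is a polynomial.

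\emph{Step 3: the degree.}
We claim that $\mathsf V_\bw=O(r^{2g(\bw)})$, uniformly for large $a$ and $b$. By \eqref{vertex}, replacing a marking of large age $1-\mu/r$ by a relative marking of order $\mu$ changes $\mathsf V_\bw$ by an invertible factor independent of $r$. This device is also used in \cite{FWY19,You}. So we may assume that $\bw$ has no large ages. Then $\ell(\bw)$ is $0$ or $1$.

There are at most $r^{h^1(\Gamma)}$ weightings in \eqref{chiodo}, and the Bernoulli polynomials are bounded on $[0,1]$. Hence $\epsilon_*c_i(-R\pi_*\cL)=O(r^{2g-1})$. Nonnegative powers of $s$ in \eqref{vertex} arise only from $i\leq g-1+\ell$. Their coefficients are therefore $O(r^{2g-1+\ell})$, which is $O(r^{2g})$.

For the negative powers, push forward to $\oM(D)$ the equivariant virtual class of all maps of type $\bw$ to $(Y_{D_0,r},D_\infty)$, and multiply by $(-r)^\ell$. The result is a polynomial in $s$. By localization, it is $\mathsf V_\bw$ plus terms with nonempty rubber. Each of these terms is obtained from a product $\prod\mathsf V_{\bw'}$ by a linear map independent of $a$ and $r$. The types $\bw'$ have no large ages, and $\sum g(\bw')\leq g(\bw)$.

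Order the types first by the degree of their projection to $D$ with respect to an ample class, and then by $2g-2+n+l$. In a nonzero term, each $\bw'$ is smaller than $\bw$. To see this, suppose that $\bw'$ has the same degree as $\bw$. Then all other pieces lie in fibres. Each of them has nonnegative $2g-2+n+l$, and stability of the rubber makes this number positive for some rubber component. Since this number is additive, $\bw'$ is smaller. The claim follows by induction. Only finitely many types occur in the induction, so one value of $d_0$ suffices.

By \eqref{deg-loc}, we obtain $\mathsf P(a,b)=O((a+b)^{2g})$ for $a,b>d_0$. Restricting to rational rays in this quadrant shows that $\mathsf P$ has total degree at most $2g$. This proves (1).

For (2), first fix $a>d_0$. For large $r$, we have $\mathsf C^r_{g,(\vec\nu,a,-a),\beta}=\mathsf P(a,r-a)$. For $a<-d_0$, the same cycle equals $\mathsf P(r+a,-a)$. In both cases the constant term in $r$ is $\mathsf P(a,-a)$.
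\end{proof}

\begin{example}\label{example-P1}
Let $X=\mathbb P^1$, let $D$ be a point, and take $\beta=0$, $m=0$ and $g=1$. Vertices of colour $0$ do not contribute, for dimension reasons. Put $C=(2r^2+7r+2)/24$. From \eqref{I-zeta},
\[
A_\zeta^k(\psi,0)=\frac{\zeta^k}{\sqrt{(1-r)\zeta}}\Big(1+\frac{C-k(r+1-k)/2}{(1-r)\zeta}\,\psi+\cdots\Big).
\]
Let $\Delta\subset\oM_{1,2}$ be the divisor of curves with a rational tail. Then $\psi_1=\psi_2=\lambda_1+\Delta$ and $\kappa_1=2\psi_1-\Delta$. The graphs with no edge, with one loop and with one separating edge contribute
\[
ab\,\psi_1+\frac r2\lambda_1+\Big(\frac r2-C\Big)\Delta,\qquad \Big(1-\frac r2\Big)\lambda_1,\qquad \Big(C-\frac r2\Big)\Delta,
\]
respectively. Hence $\mathsf P(a,b)=-ab\,\psi_1-\lambda_1$. At $b=-a$, this is the double ramification cycle $\mathrm{DR}_1(a,-a)$.

For any $g\geq1$, the same data give $\mathsf M=r\epsilon_*c_g(-R\pi_*\cL)$. So $\mathsf P(a,-a)=\mathrm{DR}_g(a,-a)$ for large $a$, by \cite{JPPZ}. By \cite[Theorem 1]{BSSZ}, the integral of $\psi_1^{2g-1}$ over this cycle is the coefficient of $z^{2g}$ in $\sinh(az/2)/(a\sinh(z/2))$. This has degree $2g$ in $a$. Thus the bound in Theorem \ref{thm-mid-age} is attained.
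\end{example}

\section{The loop axiom}\label{sec:loop}

\begin{proof}[Proof of Theorem \ref{thm-loop}]
Define $\Omega^r_{g+1,m,\beta}(\vec\gamma)$ and $\mathsf T^r(a)$, for $a\in\ZZ/r\ZZ$, by using the cycles $\mathsf C^r$ in place of the relative cycles. The loop axiom for $X_{D,r}$ \cite{AGV}, multiplied by $r^{m_-}$, reads
\begin{equation}\label{orbifold-loop}
\rho_l^*\,\Omega^r_{g+1,m,\beta}(\vec\gamma)=\sum_{|a|\leq d_0}\mathsf T^r(a)+\sum_{a=d_0+1}^{r-d_0-1}\mathsf T^r(a)
\end{equation}
for large $r$. On a twisted sector the inverse of the orbifold pairing contributes a factor $r$. This factor is included in $\mathsf T^r(a)$, because there $\ell=m_-+1$.

By Theorem \ref{thm-mid-age}(1), the terms of the second sum are the values of a polynomial $\mathsf Q(a,r)$ of total degree at most $2g$. Put $\mathsf Q(a)=\mathsf Q(a,0)$. By Theorem \ref{thm-mid-age}(2), we have $\mathsf T(a)=\mathsf Q(a)$ for $|a|>d_0$.

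We take constant terms in $r$, as in \cite[Section 4.3]{You}. Choose a polynomial $\Phi$ with $\Phi(a+1,r)-\Phi(a,r)=\mathsf Q(a,r)$. The second sum in \eqref{orbifold-loop} is $\Phi(r-d_0,r)-\Phi(d_0+1,r)$. Its constant term is
\[
\Phi(-d_0,0)-\Phi(d_0+1,0)=-\sum_{|a|\leq d_0}\mathsf Q(a).
\]
The other terms of \eqref{orbifold-loop} have only small and large ages, so their constant terms are the corresponding relative classes. Therefore
\[
\rho_l^*\,\Omega_{g+1,m,\beta}(\vec\gamma)=\sum_{|a|\leq d_0}\big(\mathsf T(a)-\mathsf Q(a)\big)=\sum_{a\in\ZZ}\big(\mathsf T(a)-\mathsf Q(a)\big).\qedhere
\]
\end{proof}

\begin{remark}
In class $\beta$, the correction term $C_{d_0}$ of \cite{You} is thus $-\sum_{|a|\leq d_0}\mathsf Q(a)$. By interpolation, it is a linear combination of the $2g+1$ relative classes $\mathsf T(d_0+1),\ldots,\mathsf T(d_0+2g+1)$. These are graph sums over relative and rubber maps by \cite{FWY19}. This gives an expression of the kind asked for in \cite[Section 4.3]{You}. A loop theorem for a different virtual class with negative contact orders is proved in \cite{HHS}.
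\end{remark}

\begin{example}
Let $X=\mathbb P^1$, let $D$ be a point, and take $\beta=0$, $g=0$ and $\vec\gamma=([1]_0)$. This is the counterexample to the usual loop axiom in \cite[Example 3.17]{FWY19}. Here $\mathsf T(0)=2$, and $\mathsf T(a)=1$ for $a\neq0$. So $\mathsf Q=1$, and Theorem \ref{thm-loop} gives $\rho_l^*\Omega_{1,1,0}([1]_0)=2-1=1$.
\end{example}

\end{document}
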